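\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round]{natbib}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{A short proof that the sender optimum is robust\\ in transparent cheap-talk games with two states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Steg, Garashli, Greinecker, and Kuzmics proved that, in a finite cheap-talk game with two states and a sender who cares only about the action, some sender-optimal equilibrium is robust to slight state dependence. We give a short, self-contained proof. A small change in the sender's payoffs from at most two actions turns the equilibrium into a crossing of two line segments in the plane, and a crossing survives every further small change.
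\end{abstract}

\section{Introduction}

An informed sender talks to a receiver, who then acts. If messages are costless and the sender cannot commit, as in \citet{crawford1982strategic}, it is usually hard to say how much the sender can gain by talking. \citet{lipnowski2020cheap} found the answer for a sender with transparent motives, one whose payoff depends on the action alone: the best equilibrium payoff is the quasiconcave envelope of the sender's value function at the prior. Such a sender must, however, be exactly indifferent between all messages used, in every state. One may therefore fear that the answer collapses once the state matters even slightly to the sender.

\citet*[Theorem~1]{steg2024robust} showed that with two states it does not. Some sender-optimal equilibrium is \emph{robust}: arbitrarily close to the transparent game, there are open sets of games that have an equilibrium with almost the same outcome. Their proof, the only one we know of, deduces this from two characterizations, one of robust equilibria and one of robust payoffs (their Propositions 2 and~3). The direction needed for the theorem rests on a dimension count for differences of mixed actions, a study of unions of hyperplanes and half spaces, the implicit function theorem, and a continuous decomposition of differences of mixed actions (their Lemmas 6 and~7 and Propositions 5--7).

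We prove the same theorem directly, with no genericity assumption and without using any earlier result. Draw each action as a point in the plane, with the sender's payoffs in the two states as coordinates. Mixtures of two actions then form a segment. In a transparent game, all segments lie on the diagonal. We choose two posteriors whose segments of best replies overlap, and we tilt one segment slightly so that it crosses the other. The crossing point is an equilibrium payoff, and it persists when the endpoints move a little. If the first posterior reveals the state, a vertical segment takes the place of the tilted one.

Several ingredients come from earlier work. Holding the posteriors fixed under perturbation, pushing one of them as far from the prior as possible, and looking for either a revealed state or four best replies are ideas of \citet{steg2024robust}. Our other posterior is the one nearest to the prior, on its side, that still secures the desired payoff; this is the device behind the securability theorem of \citet{lipnowski2020cheap}. Reading equilibria off intersections in the plane of the sender's interim payoffs is familiar from \citet{forges1990} and \citet{aumann2003long}. That nonsingular solutions of the equilibrium equations persist is the principle behind the regular equilibria of \citet{harsanyi1973oddness}. What we add is an explicit perturbation which, for this pair of posteriors, makes the characterizations and their supporting results unnecessary.

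Other notions of robustness lead to other answers. \citet{diehl2021non} make the receiver uncertain about the sender's preferences, and \citet*{arieli2023robust} give the receiver a weak private signal. \citet{barton2024robust} allows any finite number of states and lets state dependence and private payoff shocks vanish at the same rate. We consider only the notion of \citet{steg2024robust}.\bigskip

Section~\ref{sec:model} recalls the definitions and bounds the sender's payoff from above. Section~\ref{sec:examples} shows the construction in two pictures; the proof does not depend on it. Section~\ref{sec:results} states and proves the theorem, and Section~\ref{sec:discussion} comments on the scope of the argument.

\section{The model}\label{sec:model}

The model is that of \citet{steg2024robust} with two states, $\Theta=\{\theta_1,\theta_2\}$. We write a belief as the probability $\nu\in[0,1]$ of $\theta_2$. The prior is $\mu_0\in(0,1)$, the receiver has a finite set $A$ of actions, and the utility functions of sender and receiver are $u_S,u_R\colon A\times\Theta\to\R$. The receiver's expected payoff from action $x$,
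\begin{equation*}
u_R(x,\nu)=(1-\nu)\,u_R(x,\theta_1)+\nu\,u_R(x,\theta_2),
\end{equation*}
is affine in $\nu$. The actions that maximize it are called \emph{optimal} at $\nu$ and form the set $A(\nu)$. Thus, the beliefs at which a given action is optimal form a closed interval, possibly empty.

For the sender, we regard an action $x$ as the point
\begin{equation*}
u_S(x)=\bigl(u_S(x,\theta_1),u_S(x,\theta_2)\bigr)\in\R^2,
\end{equation*}
and we define $u_S(r,\theta)$ and $u_S(r)$ for mixed actions $r\in\Delta A$ by taking expectations. The same notation applies to any other sender utility function.

\begin{definition}\label{def:eqm}
An \emph{equilibrium} consists of a finitely supported distribution $p$ of posterior beliefs and a receiver strategy $\rho\colon\supp p\to\Delta A$ such that
\begin{enumerate}[label=(\roman*)]
\item\label{eqm_p} $p$ has mean $\mu_0$,
\item\label{eqm_r} $\rho(\nu)$ uses only actions from $A(\nu)$, for each $\nu\in\supp p$, and
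\item\label{eqm_s} $u_S(\rho(\nu),\theta)\geq u_S(\rho(\nu'),\theta)$ whenever $\nu,\nu'\in\supp p$ and $\nu$ gives positive probability to $\theta$.
\end{enumerate}
Its \emph{outcome} is $(p,s^*)$, where $s^*\in\R^2$ is given by $s^*(\theta)=\max_{\nu\in\supp p}u_S(\rho(\nu),\theta)$.
\end{definition}

\subsection{Robustness}

Only the sender's utility function is perturbed. Utility functions and payoff vectors carry the Euclidean topology, and belief distributions carry the weak topology. The following is Definition~3 of \citet{steg2024robust}.

\begin{definition}\label{def:robust}
Let $(p,s^*)$ be the outcome of an equilibrium. The equilibrium is \emph{robust} if, given neighborhoods $U$ of $u_S$, $V$ of $p$, and $W$ of $s^*$, one can find $u'\in U$ such that every sender utility function $\tilde u$ in some neighborhood of $u'$ admits an equilibrium with outcome in $V\times W$.
\end{definition}

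\subsection{Transparent games}\label{sec:transparent}

The game is \emph{transparent} if $u_S(x)=(v(x),v(x))$ for some function $v\colon A\to\R$. By condition~\ref{eqm_s}, all posteriors of an equilibrium then give the sender the same payoff, the \emph{value} of the equilibrium. Let
\begin{align*}
s_-&=\max\{\,v(x): x\in A(\nu)\text{ for some }\nu\leq\mu_0\,\},\\
s_+&=\max\{\,v(x): x\in A(\nu)\text{ for some }\nu\geq\mu_0\,\},
\end{align*}
and $s=\min(s_-,s_+)$. By condition~\ref{eqm_p}, every equilibrium has a posterior $\nu\leq\mu_0$ and a posterior $\nu'\geq\mu_0$. Hence, by condition~\ref{eqm_r}, no equilibrium has a value above~$s$.\footnote
{The number $s$ is the quasiconcave envelope of \citet{lipnowski2020cheap} at the prior; this formula for it appears in \citet{arieli2023robust} and \citet{steg2024robust}. That $s$ is attained will follow from our construction.}

\section{Basic examples}\label{sec:examples}

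The two cases of the proof already occur in Examples 1 and~2 of \citet{steg2024robust}, and we use the same posteriors as they do. In both examples, $\mu_0=\frac12$, the actions are integers, and $v(x)=x$.

In Example~1, the actions $1$, $0$, and $2$ are optimal on $[0,\frac14]$, $[\frac14,\frac34]$, and $[\frac34,1]$, respectively, so $s=1$. Take the posteriors $0$ and $\frac34$. The receiver plays $1$ at the first and may mix $0$ and $2$ at the second. Move the point of action $1$ slightly below the diagonal, as in the left panel of Figure~\ref{fig:examples}. Some mixture of $0$ and $2$ then lies vertically above it. With this mixture, the sender is indifferent in state $\theta_1$ and prefers the posterior $\frac34$ in state $\theta_2$, as an equilibrium requires.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.8]
\draw[->,thick] (-.3,-.3) -- (2.3,-.3) node[right] {$\theta_1$};
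\draw[->,thick] (-.3,-.3) -- (-.3,2.3) node[above] {$\theta_2$};
\draw[very thick] (0,0) -- (2,2);
\draw[very thick,dashed] (.75,.5) -- (.75,1.5);
\fill (0,0) circle (1.2pt) node[above left] {$0$};
\fill (2,2) circle (1.2pt) node[above left] {$2$};
\fill (.75,.5) circle (1.2pt) node[right] {$1$};
\draw[thick,fill=white] (.75,.75) circle (1.4pt);
\end{tikzpicture}
\hspace{.6cm}
\begin{tikzpicture}[scale=1.2]
\draw[->,thick] (-.45,-.45) -- (3.45,-.45) node[right] {$\theta_1$};
\draw[->,thick] (-.45,-.45) -- (-.45,3.45) node[above] {$\theta_2$};
\draw[very thick] (0,0) -- (3,3);
\draw[very thick] (1,1.25) -- (2,1.75);
\fill (0,0) circle (1.8pt) node[above left] {$0$};
\fill (3,3) circle (1.8pt) node[above left] {$3$};
\fill (1,1.25) circle (1.8pt) node[above left] {$1$};
\fill (2,1.75) circle (1.8pt) node[below right] {$2$};
\draw[thick,fill=white] (1.5,1.5) circle (2.1pt);
\end{tikzpicture}
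\caption{The sender's perturbed payoffs in the two states for Example~1 (left) and Example~2 (right). The hollow circle is the equilibrium payoff vector.}
\label{fig:examples}
\end{figure}

In Example~2, the actions $1$, $2$, $0$, and $3$ are optimal on $[0,\frac18]$, $[\frac18,\frac14]$, $[\frac14,\frac34]$, and $[\frac34,1]$, respectively, so $s=2$. Take the posteriors $\frac18$ and $\frac34$. The receiver may mix $1$ and $2$ at the first and $0$ and $3$ at the second. Tilt the segment joining $1$ and $2$, as in the right panel. At the point where the two segments cross, the sender is indifferent in both states.

Both pictures keep their shape when all points are moved a little. This gives the open sets in Definition~\ref{def:robust}.

\section{Main result}\label{sec:results}

\begin{theorem}[\citealp{steg2024robust}]\label{thm:main}
Every transparent cheap-talk game with two states and finitely many actions has a robust equilibrium whose value is maximal among all equilibria.
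\end{theorem}

By Subsection~\ref{sec:transparent}, it suffices to find a robust equilibrium with value $s$. Renaming the states if necessary, we assume that $s=s_-$. Call an action $x$ \emph{high} if $v(x)\geq s$ and \emph{low} otherwise. Since $s=s_-$, a high action $x$ that is optimal at some belief $\nu\leq\mu_0$ has $v(x)=s$.

The first lemma selects the posteriors and the actions.

\begin{lemma}\label{lem:actions}
Suppose that no high action is optimal at $\mu_0$. Then there are beliefs $\mu<\mu_0<\mu'$ and actions $a\in A(\mu)\setminus A(\mu')$ and $c,d\in A(\mu')$ with
\begin{equation*}
v(d)<s=v(a)\leq v(c).
\end{equation*}
If $\mu>0$, there is also an action $b\in A(\mu)\setminus A(\mu')$ with $v(b)<s$.
\end{lemma}

\begin{proof}
Let $G$ be the set of beliefs at which some high action is optimal. It is a finite union of closed intervals and does not contain $\mu_0$. As $s_-,s_+\geq s$, it has points on both sides of $\mu_0$. Put
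\begin{equation*}
\mu=\min G\qquad\text{and}\qquad\mu'=\min\bigl(G\cap[\mu_0,1]\bigr),
\end{equation*}
and pick high actions $a\in A(\mu)$ and $c\in A(\mu')$. Then $\mu<\mu_0<\mu'$ and $v(a)=s$. The interval on which $a$ is optimal contains $\mu$ but not $\mu_0$, so $a\notin A(\mu')$.

On $[\mu_0,\mu')$, only low actions are optimal. Since $A$ is finite, one of them, $d$, is optimal along a sequence increasing to $\mu'$, and hence at $\mu'$. If $\mu>0$, the same argument on $[0,\mu)$ gives a low action $b$ that is optimal at $\mu$ and at some $\nu<\mu$. As $a$ is not optimal at $\nu$, the affine function $u_R(a,\cdot)-u_R(b,\cdot)$ is negative at $\nu$. It is zero at $\mu$, and therefore positive at $\mu'$. Thus, $b\notin A(\mu')$.
\end{proof}

The second lemma is an elementary fact about the plane. We say that the segments $[X,Y]$ and $[X',Y']$ \emph{cross} at $Q$ if $Y-X$ and $Y'-X'$ are linearly independent and
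\begin{equation*}
Q=X+\alpha(Y-X)=X'+\beta(Y'-X')\qquad\text{for some }\alpha,\beta\in(0,1).
\end{equation*}

\begin{lemma}\label{lem:cross}
Two crossing segments in $\R^2$ still cross after any sufficiently small change of their four endpoints, and the crossing point varies continuously.
\end{lemma}

\begin{proof}
The pair $(\alpha,\beta)$ solves a $2\times2$ linear system with nonzero determinant. Under a small change, the determinant stays nonzero. By Cramer's rule, the solution varies continuously and so stays in $(0,1)^2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Suppose first that a high action $x$ is optimal at $\mu_0$, so that $v(x)=s$. Let $p(\mu_0)=1$ and $\rho(\mu_0)=x$. For every sender utility function $\tilde u$, this is an equilibrium with outcome $(p,\tilde u(x))$. Hence it is robust, with $u'=u_S$.

Otherwise, take the beliefs and actions from Lemma~\ref{lem:actions}. Let $p$ be the distribution on $\{\mu,\mu'\}$ with mean $\mu_0$, let $\rho(\mu)=a$, and let $\rho(\mu')$ be the mixture of $c$ and $d$ that gives the sender the payoff $s$. Then $(p,\rho)$ is an equilibrium with outcome $(p,(s,s))$. We show that it is robust.

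Let $\eps\in(0,1)$ be so small that $t=s-\eps$ exceeds $v(x)$ for every low action $x$. Then the point $P_\eps=(t,t)$ lies on the diagonal strictly between $u_S(d)$ and $u_S(c)$. We define a utility function $u^\eps$ by changing $u_S$ only at $a$ and, if $\mu>0$, at $b$. These actions are not in $A(\mu')$, so the points of $c$ and $d$ stay in place.

\medskip
\noindent{\bfseries\itshape Case 1: $\mu=0$.}
Let $u^\eps(a)=(t,t-\eps)$. The vertical segment $[u^\eps(a),u^\eps(a)+(0,1)]$ crosses $[u^\eps(d),u^\eps(c)]$ at $P_\eps$. By Lemma~\ref{lem:cross}, the corresponding segments for any $\tilde u$ near $u^\eps$ cross at a point
\begin{equation*}
Q=\tilde u(a)+(0,\alpha)=\tilde u(r'),
\end{equation*}
where $\alpha>0$ and $r'$ is a mixture of $c$ and $d$. Let the receiver play $a$ at $\mu$ and $r'$ at $\mu'$. In state $\theta_1$, the sender is indifferent. In state $\theta_2$, the sender prefers $\mu'$, the only posterior that gives $\theta_2$ positive probability. This is an equilibrium for $\tilde u$ with outcome $(p,Q)$.

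\medskip
\noindent{\bfseries\itshape Case 2: $\mu>0$.}
For $x\in\{a,b\}$, let
\begin{equation*}
u^\eps(x)=P_\eps+\bigl(v(x)-t\bigr)(1,1-\eps)=u_S(x)-\eps\,\bigl(0,v(x)-t\bigr).
\end{equation*}
Since $v(b)<t<v(a)$, these two points lie on opposite sides of $P_\eps$ on a line of slope $1-\eps$. Thus, $[u^\eps(b),u^\eps(a)]$ crosses $[u^\eps(d),u^\eps(c)]$ at $P_\eps$. By Lemma~\ref{lem:cross}, the corresponding segments for any $\tilde u$ near $u^\eps$ cross at a point
\begin{equation*}
Q=\tilde u(r)=\tilde u(r'),
\end{equation*}
where $r$ is a mixture of $a$ and $b$, and $r'$ is a mixture of $c$ and $d$. Let the receiver play $r$ at $\mu$ and $r'$ at $\mu'$. The sender is indifferent in both states, so this is an equilibrium for $\tilde u$ with outcome $(p,Q)$.

\medskip
In both cases, $u^\eps\to u_S$ and $P_\eps\to(s,s)$ as $\eps\to0$. Given $U$, $V$, and $W$, fix $\eps$ such that $u^\eps\in U$ and $P_\eps$ is in the interior of $W$, and put $u'=u^\eps$. The crossing point $Q$ is continuous in $\tilde u$ and equals $P_\eps$ at $\tilde u=u'$. Hence $(p,Q)\in V\times W$ for all $\tilde u$ in a neighborhood of $u'$.
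\qed

\section{Discussion}\label{sec:discussion}

The proof allows arbitrary ties in the payoffs of both players. In particular, $v(c)$ may equal $s$, and $\mu'$ may equal $1$. Aiming at $P_\eps$ rather than at $(s,s)$ keeps the crossing away from all endpoints, so these situations need no separate treatment. Along the way, we have also reproved the two-state case of the formula of \citet{lipnowski2020cheap}.

The picture shows why $\mu$ is taken as far from the prior as possible. In Example~1, the posteriors $\frac14$ and $\frac34$ also support the optimal value. But action $0$ is an endpoint of the segments of best replies at both, and two segments with a common endpoint never cross. Moving to the left end of $G$ either reveals a state or brings in an action $b$ that is not optimal at $\mu'$.

The longer argument of \citet{steg2024robust} delivers more than Theorem~\ref{thm:main}: it also determines which values between the best babbling value and the optimum are robustly attainable. We do not reprove that characterization. Nor do we settle their question about three or more states, since Lemma~\ref{lem:actions} relies on beliefs being ordered along a line.

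\begin{thebibliography}{9}

\bibitem[Arieli et~al.(2023)Arieli, Gradwohl, and Smorodinsky]{arieli2023robust}
Arieli, I., R.~Gradwohl, and R.~Smorodinsky (2023).
Informationally robust cheap-talk.
arXiv:2302.00281.

\bibitem[Aumann and Hart(2003)]{aumann2003long}
Aumann, R.~J. and S.~Hart (2003).
Long cheap talk.
\emph{Econometrica} 71, 1619--1660.

\bibitem[Barton(2024)]{barton2024robust}
Barton, A. (2024).
Robust communication between parties with nearly independent preferences.
arXiv:2403.13983.

\bibitem[Crawford and Sobel(1982)]{crawford1982strategic}
Crawford, V.~P. and J.~Sobel (1982).
Strategic information transmission.
\emph{Econometrica} 50, 1431--1451.

\bibitem[Diehl and Kuzmics(2021)]{diehl2021non}
Diehl, C. and C.~Kuzmics (2021).
The (non-)robustness of influential cheap talk equilibria when the sender's preferences are state independent.
\emph{International Journal of Game Theory} 50, 911--925.

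\bibitem[Forges(1990)]{forges1990}
Forges, F. (1990).
Equilibria with communication in a job market example.
\emph{Quarterly Journal of Economics} 105, 375--398.

\bibitem[Harsanyi(1973)]{harsanyi1973oddness}
Harsanyi, J.~C. (1973).
Oddness of the number of equilibrium points: A new proof.
\emph{International Journal of Game Theory} 2, 235--250.

\bibitem[Lipnowski and Ravid(2020)]{lipnowski2020cheap}
Lipnowski, E. and D.~Ravid (2020).
Cheap talk with transparent motives.
\emph{Econometrica} 88, 1631--1660.

\bibitem[Steg et~al.(2024)Steg, Garashli, Greinecker, and Kuzmics]{steg2024robust}
Steg, J.-H., E.~Garashli, M.~Greinecker, and C.~Kuzmics (2024).
Robust equilibria in cheap-talk games with fairly transparent motives.
arXiv:2309.04193, first posted September 2023. Our numbering refers to the version of March 15, 2024.
Also issued as Center for Mathematical Economics Working Paper 727, Bielefeld University, 2025.

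\end{thebibliography}

\end{document}
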